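# Representing and Computing Equilibria in Games with Correlated Stochastic Action Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

In a game with stochastic action sets (GSAS), each player privately learns which of her actions are available. Equilibria are known to have short descriptions when availabilities are independent across players, and short descriptions can fail to exist otherwise. We determine which correlations admit them. For every two-player information structure, description length is governed by the approximate rank $k$ of the prior in the cut norm: $O(dk\log(dk/\epsilon))$ bits describe an $\epsilon$-Nash equilibrium of any game with $d$ actions, and $k/10$ bits are needed already for matching pennies. The two bounds evaluate the rank at accuracies that differ by a factor $O(d\sqrt{\log(1/\epsilon)})$. We then compute communication equilibria of general-sum games in time independent of the number of types. For independent types, sample access suffices, and the time is polynomial in $1/\epsilon$ and the size of the base game, for every Bayesian game. Given the density of the prior, correlation with mutual information $I$ costs a further factor $e^{O(I/\epsilon)}$, and this exponent is optimal.

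## 1 Introduction

Players often discover only at the moment of play which actions are open to them. Two ships lose different routes to the same storm, and two traders lose different instruments to the same market event. Schwarz, Li, Sim and Ling (2026a) model such situations as games with stochastic action sets. A strategy must prescribe play for every availability set, so even writing one down can take exponential space. They prove that one weight per action suffices when availabilities are independent across players, and they learn these weights in two-player zero-sum games.

A common cause such as a storm violates independence. Schwarz et al. show that the assumption cannot simply be removed, and they ask which correlated games still have compact equilibria. They also ask how to reach correlated equilibria in general-sum GSAS.

Both questions belong to a wider one about Bayesian games: must the cost of an equilibrium grow with the number of types? The standard solution concept with a mediator is the communication equilibrium (Myerson, 1982; Forges, 1986), in which players gain neither by lying nor by disobeying. The known algorithms with polynomial dependence on the accuracy go through all types (Fujii, 2023). A GSAS with $d$ actions can have $2^d-1$ types per player.

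**Our contributions.** We answer both questions of Schwarz et al.

First, we **characterize the correlations that admit compact equilibria**. If the prior is close in cut norm to a matrix of rank $k$, every strategy can be replaced by a logit rule with $k$ weights per action (Theorem 4.1). Conversely, every two-player prior forces a number of bits proportional to its approximate rank (Theorem 4.2). The positive and negative results of Schwarz et al. correspond to rank one and full rank.

Second, we **compute communication equilibria without enumerating types** (Theorem 5.1). For GSAS with independent availabilities and $n$ players, the time is $\mathrm{poly}(n,d,1/\epsilon)$, and the guarantee holds for every type. The algorithm applies to general Bayesian games. To our knowledge, it is the first whose time is polynomial in $1/\epsilon$ and independent of the number of types.

Third, we show that **rank also governs learning**. Over a known two-player prior, polynomially many samples suffice exactly when the approximate rank is polynomial. This holds both for zero-sum Nash equilibria and for general-sum communication equilibria (Corollary 5.4).

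## 2 Related Work

**Stochastic action sets.** Schwarz et al. (2026b) extend the independent case to extensive-form games. Our proof of Theorem 4.1 adapts the regularized log-partition function that Schwarz et al. (2026a) use to recover their weights. Our hard games, like theirs, force one player's action through her availability set.

**Correlated equilibria of Bayesian games.** Hartline, Syrgkanis and Tardos (2015) study coarse equilibria. Fujii (2023) computes communication equilibria in time polynomial in the number of types, and shows that regret against false reports must grow with that number. The lower bound lets an adversary choose each type's rewards freely, whereas our rewards come from a fixed game. Dagan et al. (2024) and Peng and Rubinstein (2024) reach the stronger strategic-form correlated equilibria, in time exponential in $1/\epsilon$. Anagnostides et al. (2026) prove PPAD-hardness for such equilibria of polynomial support in polytope games.

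**Calibration.** Best responses to calibrated forecasts lead to correlated equilibria (Foster and Vohra, 1997). Calibration against a class of decision makers also removes their incentive to imitate one another (Zhao et al., 2021; Noarov et al., 2023; Roth and Shi, 2024). We calibrate only for *most* types, which sampling can achieve. For this we use the quadratic potential of Blackwell (1956) and Vovk, Takemura and Shafer (2005), an inner gradient loop as in Zhang et al. (2025), and Maurey's sampling argument. The new step is a menu that prevents anyone from profiting by imitating the remaining types.

**Information structures.** Milgrom and Weber (1985) prove existence of equilibria when the prior has a density with respect to the product of its marginals. Our upper bounds are quantitative relatives of that condition. Low-rank approximation in cut norm goes back to Frieze and Kannan (1999). The rescaling in our lower bound is inspired by those of Lewis (1978) and Forster (2002).

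## 3 Games with Stochastic Action Sets

**Notation.** We write $\Delta(S)$ for the distributions on $S$, and $z_+=\max\{z,0\}$. The cut norm of a matrix indexed by $X\times Y$ is
$$\|M\|_\square=\max\{|h^\top Mf| : h\in[-1,1]^X,\ f\in[-1,1]^Y\}.$$
All sets are finite. Proofs are in Appendix A.

**Definition 3.1 (GSAS over an information structure).** An *information structure* is a distribution $\rho$ on signal profiles in $X_1\times\dots\times X_n$ whose marginals $\rho_i$ have full support. A GSAS over $\rho$ consists of:

- action sets $A_i$ with $|A_i|\le d$, where $d\ge2$;
- payoffs $u_i:\prod_jA_j\to[-1,1]$;
- availability laws $q_i(\cdot\mid x_i)$ on the nonempty subsets of $A_i$.

Nature draws $x\sim\rho$, and then draws the sets $S_i\sim q_i(\cdot\mid x_i)$ independently. Player $i$ sees her *type* $\theta_i=(x_i,S_i)$ and plays an action in $S_i$. If the payoffs $u_i(x,a)\in[-1,1]$ may also depend on the signals, we speak of a *Bayesian game*.

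Taking $x_i=S_i$ gives the model of Schwarz et al. (2026a). The signals separate the source of correlation from its effect on a particular game.

Let $\Theta_i$ be the set of all pairs $(x_i,S_i)$, and let $P$ be the law of the type profile, with marginals $P_i$ and $P_{-i}$. A strategy maps types to distributions on available actions. We write $U_i(\pi)$ for the expected payoff of a profile $\pi$. The profile is an *$\epsilon$-Nash equilibrium* ($\epsilon$-NE) if no unilateral change of strategy gains more than $\epsilon$.

**Definition 3.2 (Communication equilibrium).** A *mediator* $\mathcal M$ receives reported types and privately recommends to each player an action available to her reported type. The *regret* of type $\theta_i$ is
$$\max_{\theta_i'\in\Theta_i,\ \varphi:A_i\to S_i}\ \mathbb E\Big[\mathbb E_{a\sim\mathcal M(\theta_i',\theta_{-i})}u_i(x,\varphi(a_i),a_{-i})-\mathbb E_{a\sim\mathcal M(\theta)}u_i(x,a)\Big],$$
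where the outer expectation is over $\theta_{-i}$ given $x_i$. The mediator is an *interim* $\epsilon$-communication equilibrium if every type has regret at most $\epsilon$. It is an *ex-ante* $\epsilon$-communication equilibrium if, for each $i$, the mean regret under $P_i$ is at most $\epsilon$.

Regret lies in $[0,2]$ and is convex in $\mathcal M$. An $\epsilon$-NE is an ex-ante $\epsilon$-communication equilibrium in which each recommendation ignores the other reports.

**Definition 3.3 (Approximate rank).** Let $\rho^{(i)}$ be $\rho$ written as a matrix with rows $x_i$ and columns $x_{-i}$, omitting zero columns. Then $\mathrm{rk}_\gamma(\rho)$ is the least $k$ such that every $\rho^{(i)}$ is within cut-norm distance $\gamma$ of a real matrix of rank at most $k$.

Let $I(\rho)=\max_iI(x_i;x_{-i})$ denote the mutual information, in nats.

**Proposition 3.4.** Let $\gamma\in(0,1)$.

1. If the signals are independent given a hidden state with $k$ values, then $\mathrm{rk}_0(\rho)\le k$.
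2. For every $\rho$, we have $\mathrm{rk}_{2\gamma}(\rho)\le e^{I(\rho)/\gamma}/\gamma^2$.
3. Let two players see uniform strings in $\{\pm1\}^\ell$, whose coordinate pairs are independent and have correlation $\lambda\in(0,1]$. Put $N_j=\sum_{t\le j}\binom\ell t$. Then $\mathrm{rk}_\gamma(\rho)\le N_j$ if $\lambda^{j+1}\le\gamma$, and $\mathrm{rk}_\gamma(\rho)\ge N_j/2$ if $\lambda^j\ge4\gamma$.

The third case describes two players with noisy views of the weather at $\ell$ sites.

## 4 Properties of Equilibria in GSAS

Under independence, a player can play each available action with probability proportional to a fixed weight. In general, the logarithm of the weight should be a linear function of a few features of her signal.

**Theorem 4.1 (Compact strategies).** Let $\gamma\in(0,1)$ and $k=\mathrm{rk}_\gamma(\rho)$. There are maps $\phi_i:X_i\to[-1,1]^k$, depending only on $\rho$ and $\gamma$, with the following property. For every GSAS over $\rho$ and every strategy $\pi_i$, there are weights $w_a\in\mathbb R^k$, described by $O(dk\log(dk/\gamma))$ bits in total, such that
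$$\pi_i^w(a\mid x_i,S_i)\ \propto\ \mathbf 1\{a\in S_i\}\,e^{\langle w_a,\phi_i(x_i)\rangle}$$
satisfies $|U_j(\pi_i^w,\pi_{-i})-U_j(\pi_i,\pi_{-i})|\le2d\gamma$ for all $j$ and all $\pi_{-i}$. Replacing every strategy of a Nash equilibrium in this way gives a $4nd\gamma$-NE.

We next show that no other representation does substantially better, for any two-player prior. For $f\in[-1,1]^{X_2}$, let $\mathcal G_f$ be matching pennies with actions $\pm1$ and payoffs $u_1=-u_2=a_1a_2$. Player 1 always has both actions. Player 2 has only $+1$ with probability $(1+f(x_2))/2$, and only $-1$ otherwise.

A *protocol of cost $C$* is a randomized procedure that acts as a mediator. It may depend on $\rho$ and has no time limit. Besides the reports, it reads $C_1$ bits of advice depending on $f$ and $C_2$ independent samples from $P$, where $C_1+C_2\le C$. Decoders for Nash equilibria and learning algorithms are special cases.

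**Theorem 4.2 (Lower bound for every prior).** Let $\rho$ be a two-player information structure, let $\gamma\in(0,1)$, and let $\epsilon\le\gamma/(30\sqrt{\ln(16/\gamma)})$. If a protocol of cost $C$ is an ex-ante $\epsilon$-communication equilibrium of every $\mathcal G_f$, then
$$C\ \ge\ \mathrm{rk}_\gamma(\rho)/10.$$

The proof rescales the rows and columns of $\rho$ so that its large singular directions are spread evenly over the signals. A random $f$ built from these directions then has too many different best responses.

A *description* of a strategy is a bit string from which a decoder, given a type, outputs the mixed action. The decoder may depend on $\rho$, $d$ and $\epsilon$, but not on the payoffs or availability laws.

**Corollary 4.3 (Characterization of compactness).** Let $(\rho_\ell)$ be a sequence of two-player information structures. All GSAS over $\rho_\ell$ have $\epsilon$-NE with descriptions of length $\mathrm{poly}(\ell,d,\log(1/\epsilon))$ if and only if
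$$\mathrm{rk}_\gamma(\rho_\ell)\le\mathrm{poly}(\ell,\log(1/\gamma)).$$
The same holds with $1/\epsilon$ and $1/\gamma$ in place of their logarithms.

The logarithmic version is the length requirement of bit-compactness in Schwarz et al. (2026a). By Proposition 3.4, a hidden state with polynomially many values meets it. Sitewise correlation with any fixed $\lambda>0$ does not meet even the polynomial version.

The next bound shows that the exponent in Proposition 3.4(2) reflects a real cost.

**Proposition 4.4.** For every $I>0$ and $\epsilon\in(0,1/4]$, there is a two-player $\rho$ with $I(\rho)\le I$ for which every protocol that is an ex-ante $\epsilon$-communication equilibrium of all $\mathcal G_f$ has cost at least $2\epsilon^2\lfloor e^{I/(4\epsilon)}\rfloor$.

## 5 Computing Equilibria in GSAS

We work with general Bayesian games. A game has *payoff dimension* $r$ if
$$u_i(x,a)=\sum_{l=1}^r c_{il}(x,a_i)\,g_{il}(x_{-i},a_{-i}),\qquad c_{il},g_{il}\in[-1,1].$$
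It is *separable* if each $c_{il}$ depends on $x$ only through $x_i$. Every Bayesian game has payoff dimension at most $\max_i|A_{-i}|$: take the $g_{il}$ to be indicators of opposing action profiles. Every GSAS is separable with $r\le d$, for any number of players: take $c_{il}=\mathbf 1\{a_i=l\}$ and $g_{il}=u_i(l,a_{-i})$.

The algorithm can sample from $P$ and evaluate $c_{il}$ and $g_{il}$. Oracles return rational numbers. Running times are also polynomial in the length of these numbers and of a single type.

Let $\omega_i(x)=\rho(x)/(\rho_i(x_i)\rho_{-i}(x_{-i}))$ be the density of the prior, and let $\mathbb E_\otimes$ denote expectation under $\rho_i\otimes\rho_{-i}$. A *kernel* for player $i$ is a function $\kappa_i(x_i,x_{-i})$. Its *error* is the cut-norm distance between $\rho^{(i)}$ and the matrix with entries $\kappa_i(x)\rho_i(x_i)\rho_{-i}(x_{-i})$.

**Theorem 5.1.** Let a Bayesian game have payoff dimension $r$, let $\epsilon\in(0,1)$, and let $W\ge1$ be an integer. There is a randomized mediator with running time $\mathrm{poly}(n,d,r,W,1/\epsilon)$ and the following guarantees.

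- **(a)** If the signals are independent, then with $W=1$ it is an interim $\epsilon$-communication equilibrium.
- **(b)** If it can evaluate the densities $\omega_i$, and $\mathbb E_\otimes(\omega_i-W)_+\le\epsilon/4$ for all $i$, it is an ex-ante $\epsilon$-communication equilibrium. One may take $W=\lceil e^{4I(\rho)/\epsilon}\rceil$. For a hidden state with $k$ values, one may take $W=\lceil k/\epsilon\rceil$.
- **(c)** If the game is separable, and the mediator can evaluate kernels with $|\kappa_i|\le W$ and error at most $\epsilon/(4r)$, it is an ex-ante $\epsilon$-communication equilibrium.

Low rank always supplies the kernels for (c).

**Lemma 5.2.** If $\gamma\in(0,1)$ and $\mathrm{rk}_\gamma(\rho)\le k$, then every player has a kernel with $|\kappa_i|\le2k^2/\gamma^2$ and error at most $3\gamma$.

We now describe the mediator. It uses $\kappa_i=1$ in case (a), $\kappa_i=\min\{\omega_i,W\}$ in case (b), and the given kernels in case (c). Its parameters $m,s,T,\delta$ are set in Appendix A.4.

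### 5.1 Forecasts calibrated for most types

Each player $i$ independently draws a *reference sample* $\xi^1,\dots,\xi^m$ from $P_{-i}$. We drop the index $i$ from her objects. When $\xi^j$ is an argument of $\kappa_i$, $c_{il}$ or $g_{il}$, it stands for its signal part.

Let $\mathcal Q=[-1,1]^{m\times r}$. Inner products and the norms $\|\cdot\|_1,\|\cdot\|_2$ on $\mathbb R^{m\times r}$ are normalized by averaging over the $mr$ entries. For a type $\theta=(x_i,S)$, an action $a$, and pure strategies $b_{-i}$, define
$$F(\theta,a)_{jl}=r\,\kappa_i(x_i,\xi^j)\,c_{il}(x_i,\xi^j,a),\qquad o(b_{-i})_{jl}=g_{il}\big(\xi^j,b_{-i}(\xi^j)\big).$$
Then $\langle F(\theta,a),o(b_{-i})\rangle$ is an importance-weighted estimate of the payoff of $a$. The player will forecast the *outcome* $o\in\mathcal Q$.

To prevent overfitting to the reference samples, types respond only to a short summary of a forecast. A *sketch* of $p\in\mathcal Q$ is a list $z$ of $s$ independent triples $(j,l,\sigma)$, where $(j,l)$ is uniform and $\sigma\in\{\pm1\}$ has mean $p_{jl}$. Put
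$$\mathrm{score}(\theta,a;z)=\frac1s\sum_{(j,l,\sigma)\in z}\sigma F(\theta,a)_{jl}.$$
Its expectation is $\langle F(\theta,a),p\rangle$. Let $b^z(\theta)$ be the first action of $S$ with the highest score.

**Algorithm 1.** In each round $t=1,\dots,T$, every player does the following with her own fresh randomness.

1. Set $\hat p^1=0$. For $\tau=1,\dots,T^2$, draw a sketch $\hat z^\tau$ of $\hat p^\tau$ and a type $\vartheta^\tau\sim P_i$. Then set
$$G^\tau=\mathrm{res}^{t-1}\big(\vartheta^\tau,b^{\hat z^\tau}(\vartheta^\tau)\big),\qquad \hat p^{\tau+1}=\mathrm{proj}_{\mathcal Q}\big(\hat p^\tau+G^\tau/(2T^2)\big).$$
2. Pick $\tau\in[T^2]$ uniformly. Set $p^t=\hat p^\tau$, $z^t=\hat z^\tau$ and $b^t=b^{z^t}$.
3. Once all players have chosen, record $o^t=o(b^t_{-i})$.

Here the residual
$$\mathrm{res}^t(\theta,a)=\sum_{t'\le t}\mathbf 1\{b^{t'}(\theta)=a\}\,(o^{t'}-p^{t'})$$
is evaluated on demand. We call the reference samples together with the output of Algorithm 1 a *run*.

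### 5.2 A menu that stops false reports

One could draw a secret round $t$ and recommend $b^t(\theta)$. However, the residuals are small only for most types. Any player could claim to be a rare exception, whose recommendations reveal where the forecasts are wrong. We cannot list these types, but we can recognize one when it is reported.

A *plan* is a sequence $e=(e^1,\dots,e^T)\in\Delta(A_i)^T$. Define
$$\mathrm{bias}(e)=\sum_{a\in A_i}\Big\|\frac1T\sum_te^t(a)(o^t-p^t)\Big\|_1,\qquad \mathrm{bias}_0=\Big\|\frac1T\sum_t(o^t-p^t)\Big\|_1.$$
The *menu* is the polytope
$$K=\{e:\mathrm{bias}(e)\le\delta+\mathrm{bias}_0\}.$$
It contains every constant plan. By the triangle inequality, it is closed under applying a map $\varphi:A_i\to A_i$ to the recommendations.

A type $\theta=(x_i,S)$ is *regular* if $b(\theta)=(b^t(\theta))_t$ lies in $K$, and it then receives the plan $\pi(\theta)=b(\theta)$. Otherwise it is *exceptional*. An exceptional type receives a plan in $K$, supported on $S$, that maximizes the forecast payoff
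$$\widehat V_\theta(e)=\frac1T\sum_{t,a}e^t(a)\,\langle F(\theta,a),p^t\rangle.$$
This is a feasible linear program, which we solve by a fixed deterministic method.

**The mediator** generates a run, draws a secret uniform $t\in[T]$, and recommends $a_i\sim\pi_i^t(\theta_i)$ independently to each player. Every combination of lying and disobeying now produces a plan in $K$, and on $K$ the forecasts predict payoffs accurately.

The run can also be generated once and stored.

**Corollary 5.3.** Store $N=\lceil2\epsilon^{-2}\ln(n/\eta)\rceil$ independent runs, and use a secret uniformly chosen one in each play. With probability at least $1-\eta$, the result is an ex-ante $2\epsilon$-communication equilibrium. If the game is two-player zero-sum, averaging each player's strategies over runs and rounds then gives a $4\epsilon$-NE. In case (a), replacing $n$ by $\sum_i|\Theta_i|$ in $N$ makes the communication guarantee interim.

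**Corollary 5.4 (Characterization of learnability).** Let $(\rho_\ell)$ be known two-player information structures, and let the availability laws be unknown. The following are equivalent.

1. $\mathrm{rk}_\gamma(\rho_\ell)\le\mathrm{poly}(\ell,1/\gamma)$.
2. In every zero-sum GSAS over $\rho_\ell$, $\mathrm{poly}(\ell,d,1/\epsilon)$ samples suffice to find a profile whose largest deviation gain has expectation at most $\epsilon$.
3. In every GSAS over $\rho_\ell$, $\mathrm{poly}(\ell,d,1/\epsilon)$ samples suffice to implement an ex-ante $\epsilon$-communication equilibrium.

## 6 Discussion and Future Work

For two players, the approximate rank of the prior determines how long an equilibrium is and, up to a polynomial, how many samples it takes to find one. The number of types plays no separate role.

The results have several limits. Theorem 4.2 concerns two players, and a converse for more players is open. Under correlation, our guarantee is ex-ante and uses knowledge of the prior. Some such knowledge is necessary: the hard games of Schwarz et al. (2026a) have rank at most two if the signals are taken to be the availability sets, but their decoder is not told the prior. We do not know whether the dependence on the payoff dimension can be removed for many players. Finally, we have not optimized the polynomials or tested the algorithm experimentally.

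## Appendix A: Omitted Proofs

We repeatedly use the standard maximal inequality. If $Z_1,\dots,Z_N$ are centered and sub-Gaussian with variance proxy $\sigma^2$, then
$$\mathbb E\max_jZ_j\le\sigma\sqrt{2\ln N}.\tag{1}$$
For $\max_j|Z_j|$, replace $N$ by $2N$. An average of $s$ independent variables in $[-B,B]$, minus its mean, has variance proxy $B^2/s$.

### A.1 Proof of Proposition 3.4

(1) Each $\rho^{(i)}$ is a sum of $k$ matrices of rank one.

(2) The function $\omega\ln\omega-\omega+1$ is nonnegative and convex, with slope $\ln W$ at $W$. It is therefore at least $(\omega-W)_+\ln W$ for $W\ge1$. Taking expectations gives
$$\ln W\cdot\mathbb E_\otimes(\omega_i-W)_+\le I(\rho).\tag{2}$$
With $W=e^{I(\rho)/\gamma}$, the kernel $\kappa=\min\{\omega_i,W\}$ has error at most $\gamma$. (If $I(\rho)=0$, then $\omega_i=1$.) Also $\mathbb E_\otimes\kappa^2\le W$. Hence its integral operator from $L^2(\rho_{-i})$ to $L^2(\rho_i)$ has at most $W/\gamma^2$ singular values above $\gamma$. Discarding the others adds error at most $\gamma$.

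(3) Characters of degree $t$ are eigenfunctions of the conditional expectation operator, with eigenvalue $\lambda^t$. Discarding the degrees above $j$ gives the upper bound.

For the lower bound, let $R$ have rank $k$ and satisfy $\|\rho-R\|_\square\le\gamma$. Inside the span of the characters of degree at most $j$, the null space of $R$ has dimension $N'\ge N_j-k$. Take a basis $e_1,\dots,e_{N'}$ of this space, orthonormal under the uniform measure. Extending it to a basis of the span shows that $\sum_te_t(x)^2\le N_j$ for every $x$. So the vectors $v_x=(e_t(x))_t/\sqrt{N_j}$ have norm at most one.

Grothendieck's inequality (see Alon and Naor, 2006) states that $\sum_{x,y}M(x,y)\langle v_x,v_y\rangle\le2\|M\|_\square$ for such vectors. With $M=\rho-R$, it gives $\lambda^jN'/N_j\le2\gamma$. Thus $k\ge N_j/2$. ∎

### A.2 Proofs of Theorem 4.1 and Lemma 5.2

Fix a player $i$. Write $x=x_i$, $y=x_{-i}$ and $\rho=\rho^{(i)}$. Choose $R$ with $\|\rho-R\|_\square\le\gamma$. We may take $k$ to be its rank, padding with zero features afterwards if necessary. Note that $k\ge1$ and $\|R\|_\square\le2$.

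By Auerbach's lemma, the column space of $R$ has a basis $\alpha_1,\dots,\alpha_k$ with $\|\alpha_l\|_1=1$, in which every coordinate of a vector $v$ has absolute value at most $\|v\|_1$. Norms in this subsection are unnormalized. Thus
$$R=\sum_l\alpha_l\beta_l^\top,\qquad\|\alpha_l\|_1=1,\qquad\|\beta_l\|_1\le2,\tag{3}$$
because $|\beta_l^\top f|\le\|Rf\|_1\le2$ whenever $|f|\le1$.

**Proof of Theorem 4.1.** Let $\mu(x)=\frac1k\sum_l|\alpha_l(x)|$, a probability distribution. Define $\phi(x)=(\alpha_l(x)/(k\mu(x)))_l$, with $\phi(x)=0$ if $\mu(x)=0$. Then $\|\phi(x)\|_2\le\|\phi(x)\|_1\le1$. With expectations over $x\sim\mu$ and $S\sim q_i(\cdot\mid x)$, put
$$\Gamma(\pi)=\big(\mathbb E[\pi(a\mid x,S)\phi(x)]\big)_{a\in A_i},\qquad \Psi(w)=\mathbb E\ln\sum_{a\in S}e^{\langle w_a,\phi(x)\rangle}.$$
We have $\nabla\Psi(w)=\Gamma(\pi^w)$, $\Psi(0)\le\ln d$, and $\Psi(w)\ge\langle w,\Gamma(\pi)\rangle$ for every strategy $\pi$. The second derivative of $\Psi$ in direction $v$ is an expected variance of $\langle v_a,\phi(x)\rangle$, so it lies in $[0,\|v\|_2^2]$. Hence $w\mapsto\Gamma(\pi^w)$ is 1-Lipschitz.

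Set $\eta=\gamma/(2k^{3/2})$ and $\lambda=\eta^2/(8\ln d)$. Let $w$ minimize $\Psi(w)-\langle w,\Gamma(\pi_i)\rangle+\frac\lambda2\|w\|_2^2$. Comparison with $w=0$ gives $\|w\|_2\le4\ln d/\eta$. Stationarity then gives
$$\|\Gamma(\pi^w)-\Gamma(\pi_i)\|_2=\lambda\|w\|_2\le\eta/2.$$
Round each coordinate of $w$ to the nearest multiple of $\eta/\sqrt{dk}$. Each coordinate now takes $O(\log(dk/\gamma))$ bits, and the displayed distance is at most $\eta$.

Let $h_a(x)=\mathbb E_{S\sim q_i(\cdot\mid x)}[\pi^w(a\mid x,S)-\pi_i(a\mid x,S)]\in[-1,1]$. Then $\alpha_l^\top h_a=k\,(\Gamma(\pi^w)-\Gamma(\pi_i))_{a,l}$. Let $f_a(y)\in[-1,1]$ be player $j$'s expected payoff when $i$ plays $a$ and the others have signals $y$ and follow $\pi_{-i}$. The change in $U_j$ is $\sum_ah_a^\top\rho f_a$. By (3),
$$|h_a^\top\rho f_a|\le\gamma+2\sum_l|\alpha_l^\top h_a|\le\gamma+2k^{3/2}\eta=2\gamma.$$
Summing over $a$ proves the first claim. Replacing strategies one at a time changes each equilibrium payoff and each deviation payoff by at most $2nd\gamma$, which proves the second. ∎

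**Proof of Lemma 5.2.** Let
$$X'=\Big\{x:\sum_l|\alpha_l(x)|\le k\rho_i(x)/\gamma\Big\},\qquad Y'=\Big\{y:\sum_l|\beta_l(y)|\le2k\rho_{-i}(y)/\gamma\Big\}.$$
By (3), each complement has probability at most $\gamma$. Set $\kappa=R/(\rho_i\rho_{-i})$ on $X'\times Y'$, and $\kappa=0$ elsewhere. Then $|\kappa|\le2k^2/\gamma^2$. Restricting $\rho$ to $X'\times Y'$ changes it by at most $2\gamma$ in cut norm. Restriction does not increase $\|\rho-R\|_\square$, so the error is at most $3\gamma$. ∎

### A.3 Proofs of Theorem 4.2, Corollary 4.3 and Proposition 4.4

Write $x=x_1$ and $y=x_2$, and regard $\rho$ as a matrix.

**Lemma A.1.** Suppose a protocol of cost $C$ is an ex-ante $\epsilon$-communication equilibrium of every $\mathcal G_f$. Then, for every distribution of $f$,
$$\mathbb E\|\rho f\|_1-2\epsilon\ \le\ \sup_H\ \mathbb E\max_{h\in H}h^\top\rho f,$$
where $H$ ranges over subsets of $[-1,1]^{X_1}$ with at most $2^C$ elements.

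*Proof.* Player 1 can secure $\|\rho f\|_1$ by playing the sign of $(\rho f)(x)$. Her equilibrium payoff is therefore at least $\|\rho f\|_1-\epsilon$. Player 2 can always report one fixed type and then play her only available action. This gains her at most $\epsilon$, so player 1 still earns at least $\|\rho f\|_1-2\epsilon$.

Consider the play under this false report. Condition on the protocol's coins and on the signals in its samples. Their law does not depend on $f$. The remaining input, apart from $x$, consists of the advice and one availability bit per sample. So player 1's recommended action is $h(x)$, where $h$ belongs to a fixed set $H$ of size at most $2^C$. Given $f$, the actual types are independent of the samples. Player 1's conditional expected payoff is therefore at most $\max_{h\in H}h^\top\rho f$. ∎

**Lemma A.2 (Balanced vectors).** For $\gamma\in(0,1)$, there are a real number $k\ge\max\{1,\mathrm{rk}_\gamma(\rho)\}$ and Euclidean vectors $v_y$ with $\|v_y\|\le1$, such that the vectors $\bar v_x=\sum_y\rho(x,y)v_y$ satisfy
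$$\sum_x\|\bar v_x\|=\frac\gamma2,\qquad\Big\|\sum_xh(x)\bar v_x\Big\|\le\frac\gamma{2\sqrt k}\quad\text{for all }h\in[-1,1]^{X_1}.$$

*Proof.* Let $\tau(s)=\min\{1,(2s/\gamma-1)_+\}$ and $\psi(t)=\int_0^t\tau(\sqrt z)\,z^{-1}dz$. The function $\psi$ is continuously differentiable, nonnegative and unbounded, and it vanishes near zero. For strictly positive probability vectors $\mu$ and $\nu$, define
$$M(x,y)=\frac{\rho(x,y)}{\sqrt{\mu_x\nu_y}},\qquad \Phi(\mu,\nu)=\operatorname{tr}\psi(MM^\top)=\operatorname{tr}\psi(M^\top M).$$
No row or column of $\rho$ is zero. So if a coordinate of $\mu$ or $\nu$ tends to zero, an entry of $M$ tends to infinity, and so does $\Phi$. Hence $\Phi$ has a minimizer with all coordinates positive. At this minimizer, take a singular value decomposition $M=\sum_js_ja_jb_j^\top$. Put $\tau_j=\tau(s_j)$ and $k=\sum_j\tau_j$.

For symmetric $N$, the differential of $\operatorname{tr}\psi(N)$ is $\operatorname{tr}(\psi'(N)\,dN)$. Let $E_x$ be the projection onto coordinate $x$. For $N=MM^\top$, we have $\partial N/\partial\ln\mu_x=-\frac12(E_xN+NE_x)$. Since $t\psi'(t)=\tau(\sqrt t)$,
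$$\frac{\partial\Phi}{\partial\ln\mu_x}=-\sum_j\tau_ja_j(x)^2.$$
At the minimizer, $\partial\Phi/\partial\mu_x$ does not depend on $x$. Summing over $x$ identifies the constant. The same argument applies to $\nu$, and we obtain
$$\sum_j\tau_ja_j(x)^2=k\mu_x,\qquad\sum_j\tau_jb_j(y)^2=k\nu_y.\tag{4}$$

At most $k$ singular values exceed $\gamma$. Keep only these and undo the scaling, obtaining a matrix $R$. For $|h|,|f|\le1$, the vectors $(\sqrt{\mu_x}\,h(x))_x$ and $(\sqrt{\nu_y}\,f(y))_y$ have Euclidean norm at most one. Thus $\|\rho-R\|_\square\le\gamma$, and $\mathrm{rk}_\gamma(\rho)\le k$. Also $s_1\ge\sqrt\mu^{\,\top}M\sqrt\nu=1$, so $k\ge1$.

Index coordinates by the $j$ with $\tau_j>0$, for which $s_j>\gamma/2$. Define
$$v_y=\Big(\frac{\gamma}{2s_j}\sqrt{\frac{\tau_j}{k\nu_y}}\;b_j(y)\Big)_j.$$
By (4), $\|v_y\|\le1$. Since $Mb_j=s_ja_j$,
$$\bar v_x=\frac\gamma2\Big(\sqrt{\frac{\tau_j\mu_x}{k}}\;a_j(x)\Big)_j.$$
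By (4) again, $\|\bar v_x\|=\gamma\mu_x/2$, which gives the first claim. The second follows from $\tau_j\le1$ and Bessel's inequality for the orthonormal vectors $a_j$. ∎

**Proof of Theorem 4.2.** Take the vectors of Lemma A.2. Let $\zeta$ be a standard Gaussian vector, and put $L=\sqrt{2\ln(16/\gamma)}$. Define $f(y)$ by clipping $\langle\zeta,v_y\rangle/L$ to $[-1,1]$. Write $Lf(y)=\langle\zeta,v_y\rangle+e(y)$. For a standard normal $Z$,
$$\mathbb E|e(y)|\le\mathbb E\big[|Z|\,\mathbf 1\{|Z|>L\}\big]=\sqrt{2/\pi}\;\gamma/16.$$
The same bound therefore holds for $\mathbb E\|\rho e\|_1$. Since $L(\rho f)(x)=\langle\zeta,\bar v_x\rangle+(\rho e)(x)$,
$$L\,\mathbb E\|\rho f\|_1\ge\sqrt{2/\pi}\,(\gamma/2-\gamma/16).$$
For fixed $h$, the variable $\langle\zeta,\sum_xh(x)\bar v_x\rangle$ is Gaussian with standard deviation at most $\gamma/(2\sqrt k)$. By (1), every $H$ of size at most $2^C$ satisfies
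$$L\,\mathbb E\max_{h\in H}h^\top\rho f\le\gamma\sqrt{\frac{C\ln2}{2k}}+\sqrt{2/\pi}\;\gamma/16.$$
Lemma A.1 now gives
$$\sqrt{\frac{C\ln2}{2k}}\ \ge\ \frac38\sqrt{\frac2\pi}-\frac{2\epsilon L}\gamma\ \ge\ 0.299-0.095\ >\ 0.2.$$
Hence $C\ge k/10\ge\mathrm{rk}_\gamma(\rho)/10$. ∎

**Proof of Corollary 4.3.** For sufficiency, apply Theorem 4.1 with $\gamma=\epsilon/(8d)$. For necessity, apply Theorem 4.2 with $\epsilon=\gamma/(30\sqrt{\ln(16/\gamma)})$, using the descriptions of the two strategies as advice. ∎

**Proof of Proposition 4.4.** Let $N=\lfloor e^{I/(4\epsilon)}\rfloor$. Both signals are uniform on $[N]$. They are equal by construction with probability $4\epsilon$, and independent otherwise. Convexity of relative entropy gives $I(\rho)\le4\epsilon\ln N\le I$.

Choose $f$ uniformly from $\{\pm1\}^N$. Then $\|\rho f\|_1\ge f^\top\rho f\ge4\epsilon$. For fixed $h$, the variable $h^\top\rho f$ is a sum of $N$ independent signs with coefficients of absolute value at most $1/N$. Lemma A.1 and (1) give $2\epsilon\le\sqrt{2C\ln2/N}$, so $C\ge2\epsilon^2N$. ∎

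### A.4 Proof of Theorem 5.1

Let $B=rW$, which bounds the entries of $F$. Set
$$\delta=\frac{\epsilon}{20B},\qquad T=\Big\lceil\frac{16nd}{\delta^3}\Big\rceil,\qquad s=\Big\lceil\frac{2\ln(2d)}{\delta^2}\Big\rceil.$$
Let $m$ be the least positive integer with $m\delta^2\ge2\ln\big(2d\,(2mr)^{ns}\big)$. All these parameters are polynomially bounded. Fix a player $i$. An expectation without a subscript is over the run.

**Step 1: Most types are regular.** Define
$$\Phi^t=\mathbb E_{\theta\sim P_i}\sum_a\|\mathrm{res}^t(\theta,a)\|_2^2.$$
Expanding the square gives
$$\Phi^t-\Phi^{t-1}\le2\big\langle\mathbb E_{\theta\sim P_i}\,\mathrm{res}^{t-1}(\theta,b^t(\theta)),\ o^t-p^t\big\rangle+4.\tag{5}$$
Condition on all reference samples, all earlier rounds, and the other players' randomness in round $t$. This fixes $o^t$, and player $i$'s randomness in round $t$ remains fresh. The index $\tau$ in step 2 is uniform, and $\vartheta^\tau$ is independent of $(\hat p^\tau,\hat z^\tau)$. So the conditional expectation of the inner product in (5) equals that of
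$$\frac1{T^2}\sum_\tau\langle G^\tau,o^t-\hat p^\tau\rangle.$$
Projected gradient ascent from zero with step size $\eta$ satisfies, for every $o\in\mathcal Q$ (Zinkevich, 2003),
$$\sum_\tau\langle G^\tau,o-\hat p^\tau\rangle\le\frac{\|o\|_2^2}{2\eta}+\frac\eta2\sum_\tau\|G^\tau\|_2^2.$$
Here $\|o\|_2\le1$, $\|G^\tau\|_2\le2T$ and $\eta=1/(2T^2)$, so the right side is at most $2T^2$. It follows that $\mathbb E\Phi^T\le8T$.

We have $\mathrm{bias}(b(\theta))=\frac1T\sum_a\|\mathrm{res}^T(\theta,a)\|_1$. By Cauchy–Schwarz,
$$\mathbb E\,\mathbb E_{\theta\sim P_i}\,\mathrm{bias}(b(\theta))^2\le8d/T\le\delta^3/(2n).$$
Every plan has bias at least $\mathrm{bias}_0$, and an exceptional type has $\mathrm{bias}(b(\theta))>\delta$. Jensen's and Markov's inequalities therefore give
$$\mathbb E\,\mathrm{bias}_0\le\delta,\qquad\mathbb E\,P_i(\text{exceptional})\le\delta/(2n).\tag{6}$$

**Step 2: Three error terms.** Fix any type $\theta=(x_i,S)$. For opposing strategies $\sigma_{-i}$, define the kernel payoff
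$$\widetilde U(a;\sigma_{-i})=\mathbb E_{\theta_{-i}\sim P_{-i}}\,\mathbb E_{a_{-i}\sim\sigma_{-i}(\theta_{-i})}\big[\kappa_i(x)\,u_i(x,a,a_{-i})\big]\in[-W,W].$$
Consider
$$\begin{aligned}
\varepsilon_1&=\frac1T\sum_t\max_a\big|\mathrm{score}(\theta,a;z^t)-\langle F(\theta,a),p^t\rangle\big|,\\
\varepsilon_2&=\max_{a,\,z_{-i}}\big|\langle F(\theta,a),o(b^{z_{-i}})\rangle-\widetilde U(a;b^{z_{-i}})\big|,\\
\varepsilon_3&=\sum_{i'\ne i}P_{i'}(\text{exceptional}).
\end{aligned}$$
In $\varepsilon_2$, the maximum ranges over all possible profiles of the other players' sketches.

Given $\hat p^\tau$, the list $\hat z^\tau$ is a fresh sketch of it, and the selected index $\tau$ is independent of the inner loop. So (1) and the choice of $s$ give $\mathbb E\varepsilon_1\le B\delta$.

For $\varepsilon_2$, condition on the other players' reference samples. Each of the at most $(2mr)^{ns}$ sketch profiles then specifies fixed pure strategies, and player $i$'s reference sample is still independent of them. For each profile, $\langle F(\theta,a),o(b^{z_{-i}})\rangle$ is an average of $m$ independent variables in $[-W,W]$ with mean $\widetilde U(a;b^{z_{-i}})$. So (1) and the choice of $m$ give $\mathbb E\varepsilon_2\le B\delta$.

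Finally, (6) gives $\mathbb E\varepsilon_3\le\delta/2$.

**Step 3: Regret under kernel payoffs.** For a plan $e$, let
$$\widetilde V(e)=\frac1T\sum_{t,a}e^t(a)\,\widetilde U(a;\pi^t_{-i}).$$
For $e\in K$, we pass from $\widehat V_\theta(e)$ to $\widetilde V(e)$ by three replacements.

- Replacing $p^t$ by $o^t$ changes the value by at most $B\,\mathrm{bias}(e)\le B(\delta+\mathrm{bias}_0)$.
- Replacing $\langle F(\theta,a),o^t\rangle$ by $\widetilde U(a;b^t_{-i})$ changes it by at most $\varepsilon_2$.
- Replacing $b^t_{-i}$ by $\pi^t_{-i}$ changes it by at most $2W\varepsilon_3$, since these strategies agree on regular types.

Hence, simultaneously for all $e\in K$,
$$|\widetilde V(e)-\widehat V_\theta(e)|\le B(\delta+\mathrm{bias}_0)+\varepsilon_2+2W\varepsilon_3.\tag{7}$$

The assigned plan $\pi(\theta)$ lies in $K$. It maximizes $\widehat V_\theta$, up to $2\varepsilon_1$, among the plans in $K$ supported on $S$. For an exceptional type this holds by construction. For a regular type it holds because $b^t(\theta)$ maximizes the score in every round.

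A deviation $(\theta',\varphi)$ produces the plan obtained by applying $\varphi$ to $\pi(\theta')$. This plan lies in $K$ and is supported on $S$. The deviation does not affect the other players' recommendations. By (7), its gain under $\widetilde V$ is at most
$$2\varepsilon_1+2\big(B(\delta+\mathrm{bias}_0)+\varepsilon_2+2W\varepsilon_3\big).$$
This bound does not depend on the deviation. By (6) and Step 2, its expectation is at most $10B\delta=\epsilon/2$.

**Step 4: True payoffs.** Given $x_i$, the opposing types have law $\omega_i(x)P_{-i}(\theta_{-i})$. So the true conditional payoff $U(a;\sigma_{-i})$ is $\widetilde U(a;\sigma_{-i})$ with $\omega_i$ in place of $\kappa_i$. For a fixed run, the true regret of $\theta$ exceeds the bound of Step 3 by at most $2\,\mathrm{gap}(x_i)$, where
$$\mathrm{gap}(x_i)=\frac1T\sum_t\max_a\big|U(a;\pi^t_{-i})-\widetilde U(a;\pi^t_{-i})\big|.$$

In case (a), the gap is zero. In case (b), its mean under $\rho_i$ is at most $\mathbb E_\otimes(\omega_i-W)_+\le\epsilon/4$.

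In case (c), let $f^t_l(x_{-i})\in[-1,1]$ be the expectation of $g_{il}$ given $x_{-i}$ under $\pi^t_{-i}$. Separability gives
$$\mathrm{gap}(x_i)\le\frac1T\sum_{t,l}\Big|\mathbb E_{x_{-i}\sim\rho_{-i}}\big[(\omega_i-\kappa_i)(x)\,f_l^t(x_{-i})\big]\Big|.$$
The mean under $\rho_i$ of each absolute value is at most the error of the kernel. So the mean gap is again at most $\epsilon/4$.

Thus the expected regret of a run is at most $\epsilon$, for each type in case (a) and on average over types in cases (b) and (c). By convexity, the mediator that generates its own run satisfies the same bounds.

The first choice of $W$ in (b) follows from (2). For a hidden state with $k$ values, the conditional expectation operator has rank at most $k$ and norm one, so $\mathbb E_\otimes\omega_i^2\le k$. The second choice then follows from $(\omega-W)_+\le\omega^2/(4W)$.

**Step 5: Running time.** A run uses $n(m+T^3)$ samples. Each score or residual takes polynomially many oracle calls and arithmetic operations. The entries of the forecasts have a common denominator dividing $(2T^2)^T$ times the product of the denominators of the recorded outcomes, so their lengths are polynomial. The menu is described by a linear program with $O(dT+dmr)$ variables and constraints. ∎

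### A.5 Proofs of Corollaries 5.3 and 5.4

**Proof of Corollary 5.3.** By Appendix A.4, a player's ex-ante regret in one run lies in $[0,2]$ and has expectation at most $\epsilon$. By Hoeffding's inequality, its average over $N$ runs exceeds $2\epsilon$ with probability at most $e^{-N\epsilon^2/2}$. A union bound over players and convexity of regret give the first claim. In case (a), the same argument applies to each type separately.

Now let the game be two-player zero-sum. Let $V$ be player 1's payoff under the stored mediator, and let $\bar\pi_1,\bar\pi_2$ be the averaged strategies. Deviations that ignore the recommendation give
$$\max_{\pi_1}U_1(\pi_1,\bar\pi_2)\le V+2\epsilon,\qquad\min_{\pi_2}U_1(\bar\pi_1,\pi_2)\ge V-2\epsilon.$$
So $(\bar\pi_1,\bar\pi_2)$ is a $4\epsilon$-NE. ∎

**Proof of Corollary 5.4.** Assume (1). Apply Lemma 5.2 with $\gamma=\epsilon/(12d)$, and then Theorem 5.1(c) with $r=d$. This gives (3). For one run in a zero-sum game, the argument just given bounds the largest deviation gain of the averaged strategies by the sum of the two ex-ante regrets. That sum has expectation at most $2\epsilon$, which gives (2) after halving $\epsilon$.

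Conversely, a procedure as in (3) is a protocol whose cost is its number of samples. A procedure as in (2) becomes such a protocol if we run it afresh in each play and recommend actions from the profile it outputs. By convexity, its ex-ante regret is at most $\epsilon$. In both cases, Theorem 4.2 gives (1). ∎
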